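\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\dimH}{\dim_{\cH}}
\newcommand{\dimL}{\dim_{L}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
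\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Recurrence to open targets]{Recurrence to arbitrary open targets on planar self-affine fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hausdorff dimension of the set of points recurring to shrinking targets on every strongly separated planar self-affine fractal whose linear parts are irreducible, bunched and exponentially separated. No parameter is randomized. The targets are arbitrary open sets, and they affect the answer only through their Hausdorff content. For Euclidean balls this gives the Hill--Velani formula at all centres outside a set of smaller dimension, and exceptional centres do occur. On fractals of dimension at most one we prove the formula for balls without bunching or exponential separation.
\end{abstract}

\maketitle

\section{Introduction}

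Let $F$ map a space $E$ to itself, and let $\cB=(B_n)$ be a sequence of subsets of $E$, called targets. The {\bf shrinking target problem} asks how large the recurring set
\[
R(\cB)=\{x\in E: F^n(x)\in B_n\text{ for infinitely many }n\}
\]
is. For conformal maps much is known. Hill and Velani \cite{HV95,HV97} considered an expanding rational map on its Julia set. For balls of radius $e^{-\tau n}$ the Hausdorff dimension of $R(\cB)$ is the solution of
\[
\calP(s)=s\tau,
\]
where $\calP(s)$ is the pressure of $-s\log|F'|$. We call this the Hill--Velani formula. The literature that followed is surveyed in \cite{HHL}.

The basic non-conformal model is a {\bf self-affine fractal}, that is, a nonempty compact set with $E=\bigcup_{i=1}^m f_i(E)$ for invertible affine contractions $f_i=T_i+a_i$. When the union is disjoint, the inverses of the $f_i$ are the branches of an expanding map $F\colon E\to E$.

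Koivusalo and Ram\'irez \cite{KR} found the dimension of the recurring set when the targets are cylinders, the $T_i$ are quasimultiplicative, and the translations $a_i$ are chosen at random. B\'ar\'any and Troscheit \cite{BT} weakened the assumption on the $T_i$. The paper \cite{KR} closes by asking what happens for geometric targets such as Euclidean balls. The difficulty is that a small ball cuts across many long, thin cylinders. Answers have been given for some diagonal systems: by B\'ar\'any and Rams \cite{BR} for Bedford--McMullen carpets, and by Jordan and Koivusalo \cite{JK} for Przytycki--Urba\'nski fractals.

The dimension of $E$ itself is known for individual irreducible planar systems, by the theorem of B\'ar\'any, Hochman and Rapaport \cite{BHR}, and one would like the same for $R(\cB)$. This needs different information, since $F^{-n}(B_n)$ has to be controlled at scales exponentially smaller than the cylinders of level $n$. We know of no earlier formula for an individual irreducible system, even for cylinder targets.

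In this article we remove the random translations and the restriction on the shape of the targets at the same time, for a class of planar systems defined by explicit conditions. Below, $\calP$ is the singular value pressure and $\cH^s_\infty$ is Hausdorff content.

\begin{main}[An informal version of Theorem \ref{thm:main}]
Let $E\subset\RR^2$ be a strongly separated self-affine fractal whose linear parts are irreducible, bunched and exponentially separated. For every sequence of open targets, the dimension of $R(\cB)$ is the value of $s$ at which
\[
\calP(s)+\limsup_{n\to\infty}\frac1n\log\cH^s_\infty(B_n)
\]
becomes negative.
\end{main}

This answers the question of \cite{KR} on these fractals, for balls with any centres and radii. It also shows that the formula of \cite{KR} for cylinders holds there for every strongly separated choice of translations.

\begin{coro}[An informal version of Corollary \ref{cor:balls}]
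For balls of radius $e^{-\tau n}$ around $y\in E$, the Hill--Velani formula holds for all $y$ outside a set of smaller dimension than $E$. It holds for all $y$ if the predicted dimension is at most $1$.
\end{coro}

The proof has two main steps. The first is a contraction inequality: pulling a measure back by $F$, with suitable weights on the branches, reduces its $t$-energy at a rate arbitrarily close to $\calP(t)$, up to an additive constant. It rests on the theorem of Hochman and Solomyak \cite{HS} on the Furstenberg measure. The use of a large Furstenberg measure in place of a random parameter goes back to \cite{Bar,FK}, and was combined with \cite{HS} by Morris and Shmerkin \cite{MS} to compute $\dimH E$. The form of the inequality is modelled on the drift functions of Eskin and Margulis \cite{EM}.

The second step shows that the content of any open subset of $E$ is carried, up to a small loss in the exponent, by a measure that is absolutely continuous with respect to a given self-affine measure. This allows one visit to a target to be followed by the next. Hausdorff content already appears in the mass transference principle of Koivusalo and Rams \cite{KoRa}. Its comparison with a version adapted to a measure is due to Daviaud for self-similar measures; see \cite[\S10.2]{AD}. The final passage from energies to the limsup set is in the spirit of Persson and Reeve \cite{PR}.

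In \S\ref{sec:further} we prove the Hill--Velani formula for all irreducible, strongly separated planar fractals of dimension at most one, and give an explicit example with an exceptional centre. We do not settle the general irreducible planar case, and we do not treat higher dimensions.

\section{Self-affine fractals and their targets}

\subsection{Conditions on the fractal}

Let $m\ge2$, and let $f_i=T_i+a_i$, $i\in\cA=\{1,\dots,m\}$, be invertible affine contractions of $\RR^2$ with attractor $E$. Write $\sigma_1(T)\ge\sigma_2(T)$ for the singular values of $T$, and put $\overline T=|\det T|^{-1/2}T$. The following two conditions are assumed throughout the paper.
\begin{itemize}
\item[(C1)] \emph{Strong separation.} The sets $f_i(E)$ are pairwise disjoint.
\item[(C2)] \emph{Irreducibility.} The group generated by the $\overline T_i$ is unbounded and preserves no finite nonempty set of lines.
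\end{itemize}
We rescale so that $\diam E=1$. By (C1), the map $F$, equal to $f_i^{-1}$ on $f_i(E)$, is continuous. The cylinders $f_{i_1}\circ\dots\circ f_{i_n}(E)$ are open and closed in $E$ and generate its topology.

The main theorem uses two further conditions.
\begin{itemize}
\item[(C3)] \emph{Bunching.} $\sigma_1(T_i)^2\le\sigma_2(T_i)$ for all $i$.
\item[(C4)] \emph{Exponential separation.} All $\det T_i$ are positive, and there is $c>0$ such that $\|\overline T_{i_1}\cdots\overline T_{i_n}-\overline T_{j_1}\cdots\overline T_{j_n}\|\ge c^n$ for all $n$ and all distinct words of length $n$.
\end{itemize}
Condition (C3) is the classical bunching condition for non-conformal repellers \cite{Fal94}. For matrices with algebraic entries, the inequality in (C4) holds as soon as distinct words of the same length never give proportional matrices \cite{HS}. Given (C4), condition (C2) just says that the $T_i$ have no common eigenvector. Indeed, a subgroup of $SL_2(\RR)$ that is bounded, or preserves a finite set of at least two lines, is virtually abelian, whereas (C4) forces exponential growth.

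\subsection{The size of a target}

Targets are relatively open subsets of $E$. We measure them by the Hausdorff content
\[
\cH^s_\infty(B)=\inf\Big\{\sum_k(\diam U_k)^s: B\subset\bigcup_kU_k\Big\},
\]
which for $B\subset E$ is at most $1$ and is non-increasing in $s$.

The $s$-energy of a probability measure $\lambda$ on $E$ is
\[
I_s(\lambda)=\iint|x-x'|^{-s}\,d\lambda(x)\,d\lambda(x').
\]
If $\lambda(D)\le A\rho^a$ for all discs $D$ of radius $\rho\le1$, then $I_t(\lambda)\le C(a,t)A$ for $t<a$. For $s<t$, pairs at distance less than $\delta$ contribute at most $\delta^{t-s}I_t(\lambda)$ to $I_s(\lambda)$. Hence
\begin{equation}\label{eq:energycont}
\lambda_n\to\lambda\text{ weakly and }\sup_nI_t(\lambda_n)<\infty
\quad\Longrightarrow\quad I_s(\lambda_n)\to I_s(\lambda).
\end{equation}

\section{List of notations}

The following symbols are used throughout.
\begin{itemize}
\item For $\bi=i_1\dots i_n\in\cA^n$ we write $f_{\bi}=f_{i_1}\circ\dots\circ f_{i_n}$, $T_{\bi}=T_{i_1}\cdots T_{i_n}$ and $E_{\bi}=f_{\bi}(E)$. Thus $F^{-n}(B)=\bigcup_{\bi\in\cA^n}f_{\bi}(B)$.
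\item $g_n>0$ is the least distance between two distinct sets $E_{\bi}$, $\bi\in\cA^n$.
\item $\sigma_-=\min_i\sigma_2(T_i)$, $\sigma_+=\max_i\sigma_1(T_i)$ and $L=\log\sigma_-/\log\sigma_+\ge1$. Then $\sigma_2(T_{\bi})\ge\sigma_1(T_{\bi})^L$ for every word.
\item $T^*$ is the transpose of $T$, and $\pi_\theta(x)=\langle\theta,x\rangle$ for a unit vector $\theta$.
\item $B(x,\rho)$ is an open disc, and $f\lambda$ is the image of the measure $\lambda$ under $f$.
\item Once a length $M$ is fixed, a \emph{block word} is a word $\bv\in(\cA^M)^k$ for some $k$, and $\bv^-$ is $\bv$ with its last $M$ letters removed.
\item $\cM(\mu)$ is the set of probability measures with bounded density with respect to $\mu$.
\item $C$ and $c$ are positive constants that may change from line to line.
\end{itemize}

\section{The singular value function and random matrix products}

For $0\le s\le2$ the singular value function is
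\[
\phi^s(T)=\sigma_1(T)^{\min\{s,1\}}\sigma_2(T)^{\max\{s-1,0\}}.
\]
It is submultiplicative, and the pressure
\[
\calP(s)=\lim_{n\to\infty}\frac1n\log\sum_{\bi\in\cA^n}\phi^s(T_{\bi})
=\inf_n\frac1n\log\sum_{\bi\in\cA^n}\phi^s(T_{\bi})
\]
is continuous and strictly decreasing \cite{Fal88}. Comparing the area of a small neighbourhood of $E$ with the areas of its disjoint images gives $\calP(2)<0$. So $\calP$ has a unique zero $d_0\in(0,2)$, and $d_0=\dimH E$ by \cite[Theorem 1.1]{BHR}.

If $\theta$ is a unit vector with $|T\theta|=\sigma_1(T)$, then for all vectors $z$ and matrices $U$,
\begin{equation}\label{eq:top}
|Tz|\ge\sigma_1(T)|\langle\theta,z\rangle|,\qquad
\sigma_1(TU)\ge\sigma_1(T)|U^*\theta|.
\end{equation}

Let $q$ be a strictly positive probability vector on $\cA^M$, extended multiplicatively to block words. By a \emph{self-affine measure} we mean the probability measure $\mu=\sum_{\bi\in\cA^M}q_{\bi}f_{\bi}\mu$ defined by some such $M$ and $q$. Let $h=-\sum q_{\bi}\log q_{\bi}$. For a random block word $\bv\in(\cA^M)^k$ with law $(q_{\bv})$, let $\chi_j$ be the almost sure limit of $-\frac1k\log\sigma_j(T_{\bv})$. Put
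\[
\psi(s)=\min\{s,1\}\chi_1+\max\{s-1,0\}\chi_2=-\lim_{k\to\infty}\tfrac1k\EE\log\phi^s(T_{\bv}).
\]
The Lyapunov dimension $\dimL\mu$ is the solution of $\psi(s)=h$. Since $h-\psi(s)\le M\calP(s)$, it is at most $d_0$.

Conditions (C1)--(C4) pass to the system $\{f_{\bi}\}_{\bi\in\cA^M}$, and (C2) and (C4) pass to the transposed matrices. We use three known results.
\begin{itemize}
\item[(F1)] (Furstenberg; see \cite[Part A, Chapters II and III]{BL}.) We have $0<\chi_1<\chi_2$. For every unit vector $\theta$, $-\frac1k\log|T_{\bv}^*\theta|\to\chi_1$ in probability, and the expectations converge uniformly in $\theta$. There is a unique probability measure $\nu$ on the projective line with $\nu=\sum q_{\bi}T_{\bi}^*\nu$. It has no atoms, and the law of the line through $T_{\bv}^*\theta$ converges weakly to $\nu$, uniformly in $\theta$. The corresponding statements hold without the transposes.
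\item[(F2)] The measure $\mu$ has exact dimension $\dimL\mu$ \cite[Theorem 1.2]{BHR}. For \emph{every} $\theta$, the projection $\pi_\theta\mu$ has exact dimension $\min\{1,\dimL\mu\}$. This is \cite[Theorem 1.1]{BKK}, which completes the proof of \cite[Theorem 7.1]{BHR}.
\item[(F3)] Under (C4), the measure $\nu$ has exact dimension $\min\{1,h/(\chi_2-\chi_1)\}$ \cite[Theorem 1.1]{HS}.
\end{itemize}

\section{The main result and its proof}

For a sequence $\cB=(B_n)$ of targets and $0\le s\le 2$, define
\[
Z(s)=\limsup_{n\to\infty}\frac1n\log\cH^s_\infty(B_n)\in[-\infty,0],
\]
and
\[
s_0(\cB)=\inf\{s:\calP(s)+Z(s)<0\}.
\]
The function $Z$ is non-increasing, and $s_0(\cB)\le d_0$.

\begin{theorem}\label{thm:main}
Assume {\rm(C1)--(C4)}. For every sequence $\cB$ of relatively open subsets of $E$,
\[
\dimH R(\cB)=s_0(\cB).
\]
More generally, for countably many such sequences $\cB^1,\cB^2,\dots$,
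\[
\dimH\bigcap_kR(\cB^k)=\inf_ks_0(\cB^k).
\]
\end{theorem}

\begin{remark*}
The targets need not be nested, need not have a common point, and need not shrink at a regular rate. For example, they may be thin rectangles, or neighbourhoods of curves or of other fractals, intersected with $E$.
\end{remark*}

For the two classical kinds of target the content can be evaluated. The tool is the following estimate, proved in \S\ref{sec:cyl}: for $0<a<b<d_0$ there is $c>0$ such that
\begin{equation}\label{eq:cylcontent}
\cH^a_\infty(E_{\bj})\ge c\,\phi^b(T_{\bj})\quad\text{for all words }\bj.
\end{equation}

\begin{corollary}\label{cor:cyl}
Assume {\rm(C1)--(C4)}, and let $B_n=E_{\bj_n}$ for arbitrary words $\bj_n$. Then
\[
\dimH R(\cB)=\inf\Big\{s:\calP(s)+\limsup_{n\to\infty}\frac1n\log\phi^s(T_{\bj_n})<0\Big\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:cylcontent} and the bound $\cH^s_\infty(E_{\bj})\le C\phi^s(T_{\bj})$ from \eqref{eq:image} below, the right-hand side equals $s_0(\cB)$.
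\end{proof}

Given radii $r_n\in(0,1]$, put $\tau=\liminf_n\frac1n\log(1/r_n)$. Let $s_\tau$ be the solution of $\calP(s)=s\tau$, with $s_\infty=0$. Note that $s_\tau<\dimH E$ when $\tau>0$.

\begin{corollary}\label{cor:balls}
Assume {\rm(C1)--(C4)}, and let $R(y)$ be the recurring set for the targets $E\cap B(y,r_n)$. For every $y\in E$,
\[
\min\{1,s_\tau\}\le\dimH R(y)\le s_\tau.
\]
Moreover, $\dimH R(y)=s_\tau$
\begin{itemize}
\item[(a)] for every $y\in E$, if $s_\tau\le1$ or $\tau=0$;
\item[(b)] for all $y\in E$ outside a set of zero $s_\tau$-dimensional Hausdorff measure, if $\frac1n\log(1/r_n)$ converges;
\item[(c)] for $\lambda$-almost every $y$, if $\lambda$ is a measure on $E$ of exact dimension at least $s_\tau$.
\end{itemize}
\end{corollary}

\begin{proof}
The upper bound holds because $Z(s)\le-s\tau$ for $s>0$. The ball $B(y,r)$ contains a cylinder $E_{\bj}$ with $\sigma_1(T_{\bj})\ge\sigma_-r$. So \eqref{eq:cylcontent} gives $Z(a)\ge-b\tau$ for $0<a<b<\min\{1,s_\tau\}$, which proves the lower bound. If $\tau=0$, the same estimate and $\sigma_2(T_{\bj})\ge\sigma_1(T_{\bj})^L$ give $Z(a)=0$ for $a<d_0$. This proves (a), and we may now assume $0<\tau<\infty$.

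For (b), let $s=s_\tau$. Let $X_\delta$ be the set of $y\in E$ such that $\cH^s_\infty(E\cap B(y,r))\le2^{-s-1}r^s$ for all $r\le2\delta$. If $0<\diam U\le\delta$, then $\cH^s_\infty(X_\delta\cap U)\le\frac12(\diam U)^s$. Hence $X_\delta\cap U$ has a cover whose sum of $s$-th powers of diameters is at most $\frac34(\diam U)^s$, and the sets of this cover have diameter at most $\delta$. It follows that $\cH^s_\delta(X_\delta)\le\frac34\cH^s_\delta(X_\delta)<\infty$, so $\cH^s(X_\delta)=0$.

If $y\notin\bigcup_kX_{1/k}$, there are $\rho_k\to0$ with $\cH^s_\infty(E\cap B(y,\rho_k))\ge c\rho_k^s$. Let $n_k$ be the largest $n$ with $r_n\ge\rho_k$. Then $\rho_k>r_{n_k+1}=e^{-(\tau+o(1))n_k}$. Thus $Z(s)\ge-s\tau=-\calP(s)$, and $s_0(\cB)\ge s$.

For (c), let $d$ be the dimension of $\lambda$, let $s<s_\tau$, and let $0<\delta<d-s$. Up to a null set, $E$ is a countable union of Borel sets $K$ such that $\lambda(K\cap U)\le C_K(\diam U)^{d-\delta}$ for all $U$. For almost every $y\in K$ the density theorem gives $\lambda(K\cap B(y,r))\ge cr^{d+\delta}$ for all $r\le 1$. Subsets $U$ of $B(y,r)$ satisfy $\lambda(K\cap U)\le Cr^{d-\delta-s}(\diam U)^s$. Hence $\cH^s_\infty(E\cap B(y,r))\ge cr^{s+2\delta}$, and $Z(s)\ge-(s+2\delta)\tau$. Now let $\delta\to0$ and $s\to s_\tau$ along sequences.
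\end{proof}

\subsection{Upper bound}

Conditions (C3) and (C4) are not needed until \S\ref{sec:drift}.

\begin{lemma}\label{lem:upper}
For every sequence of targets, $\dimH R(\cB)\le s_0(\cB)$.
\end{lemma}

\begin{proof}
If $\diam U=\delta$, then $f_{\bi}(U)$ lies in a rectangle with sides $2\delta\sigma_1(T_{\bi})$ and $2\delta\sigma_2(T_{\bi})$. Use this rectangle as a cover if $s\le1$, and cover it by squares of side $2\delta\sigma_2(T_{\bi})$ if $s>1$. This gives
\begin{equation}\label{eq:image}
\cH^s_\infty(f_{\bi}(B))\le C\phi^s(T_{\bi})\cH^s_\infty(B)
\end{equation}
for every set $B$. Therefore, for every $N$,
\[
\cH^s_\infty(R(\cB))\le C\sum_{n\ge N}\cH^s_\infty(B_n)\sum_{\bi\in\cA^n}\phi^s(T_{\bi}).
\]
For $s>s_0(\cB)$ the series converges, so $\cH^s_\infty(R(\cB))=0$.
\end{proof}

\subsection{Measures on cylinders}\label{sec:cyl}

We first approximate the pressure by self-affine measures. Approximations of this kind are known, see \cite{MS}; we prove the form that we need.

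\begin{lemma}\label{lem:approx}
For $0<t<2$ and $\epsilon>0$ there are $M$ and a strictly positive probability vector on $\cA^M$ such that $h-\psi(t)\ge M(\calP(t)-\epsilon)$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By (F1) for the uniform vector on $\cA$, there is $N$ such that for all unit vectors $\theta,\theta'$ the proportion of words $\bk\in\cA^N$ with $\langle\theta,T_{\bk}\theta'\rangle=0$ is at most $\eta$. By compactness there is $c>0$ such that the proportion with $|\langle\theta,T_{\bk}\theta'\rangle|<c$ is also at most $\eta$, for all $\theta,\theta'$.

Let $M=N+n$ and $S_n=\sum_{\bi\in\cA^n}\phi^t(T_{\bi})\ge e^{n\calP(t)}$. Give the word $\bk\bi$, where $\bk\in\cA^N$ and $\bi\in\cA^n$, the weight $m^{-N}\phi^t(T_{\bi})/S_n$. Then
\[
h\ge\log S_n-\EE\log\phi^t(T_{\bi}).
\]
Fix an invertible matrix $U$ and a word $\bi$. By \eqref{eq:top}, $\sigma_1(UT_{\bk}T_{\bi})\ge c\,\sigma_1(U)\sigma_1(T_{\bi})$ for all but a proportion $\eta$ of the words $\bk$. For every $\bk$ the same holds with $\sigma_-^M$ in place of $c$. Now $\phi^t$ is a product of powers of $\sigma_1$ and $|\det|$ with exponents in $[0,1]$, so
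\[
\EE\log\phi^t(UT_{\bk}T_{\bi})\ge\log\phi^t(U)+\EE\log\phi^t(T_{\bi})-C-\eta M|\log\sigma_-|,
\]
where $C$ does not depend on $n$ or $U$. Iterating this bounds $-\psi(t)$ from below, and adding the bound for $h$ gives
\[
h-\psi(t)\ge n\calP(t)-C-\eta M|\log\sigma_-|.
\]
Choose $\eta$ small and then $n$ large.
\end{proof}

The next lemma says that every linear image of $E$ is about as large as the ellipse containing it, however eccentric that ellipse is. Its first step is an $L^{1+\eta}$ version of the local entropy averages of Hochman and Shmerkin \cite{HSh}.

\begin{lemma}\label{lem:cyl}
Let $\mu$ be a self-affine measure and let $0<a<b<\dimL\mu$. There is $C$ such that for every word $\bj$ there is a probability measure $\xi_{\bj}\le2f_{\bj}\mu$ with
\[
\xi_{\bj}(D)\le C\rho^a/\phi^b(T_{\bj})
\]
for all discs $D$, where $\rho$ is the radius of $D$.
\end{lemma}

\begin{proof}
Put $\beta=\max\{b-1,0\}$, and choose $\alpha$ with $\max\{\beta,a-\beta\}<\alpha<\min\{1,b\}$. Let
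\[
\Phi(T)=\sigma_1(T)^\alpha\sigma_2(T)^\beta=\sigma_1(T)^{\alpha-\beta}|\det T|^\beta.
\]
Then $\Phi(T_{\bj})\ge\phi^b(T_{\bj})$ for all words, and $h>\psi(b)\ge\alpha\chi_1+\beta\chi_2$. For a small $\eta>0$ and an invertible matrix $T$ define
\[
Q(T,\rho)=\rho^{-2}\int_{\RR^2}T\mu(B(x,\rho))^{1+\eta}\,dx\le\pi.
\]

Let $\Gamma$ be a finite set of nonempty block words whose cylinders partition $E$, so that $\mu=\sum_{\bv\in\Gamma}q_{\bv}f_{\bv}\mu$. Let $w_{\bv}$ be the sum of $q_{\bv'}$ over those $\bv'\in\Gamma$ for which $TE_{\bv'}$ is within distance $2\rho$ of $TE_{\bv}$. For each $x$, apply H\"older's inequality to the sum over the words $\bv$ for which $TE_{\bv}$ meets $B(x,\rho)$. Integrating in $x$ gives
\begin{equation}\label{eq:recursion}
Q(T,\rho)\le\sum_{\bv\in\Gamma}q_{\bv}w_{\bv}^\eta\,Q(TT_{\bv},\rho).
\end{equation}

\emph{Step 1.} We show that for all sufficiently small $\eta$ there is $C_1$ with
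\begin{equation}\label{eq:step1}
Q(T,\rho)\le C_1\big(\rho/\sigma_1(T)\big)^{\alpha\eta}\quad\text{for all }T,\rho.
\end{equation}
Fix a unit vector $\theta_0$. For $0<\ell<1$ let $\Gamma$ consist of the block words with $|T_{\bv}^*\theta_0|\le\ell<|T_{\bv^-}^*\theta_0|$. Each set $\pi_{\theta_0}E_{\bv}$ has diameter at most $\ell$, and $|T_{\bv}^*\theta_0|\ge2c_0\ell$, where $c_0=\sigma_-^M/2$. Let $\bar w_{\bv}$ be the sum of $q_{\bv'}$ over those $\bv'\in\Gamma$ for which $\pi_{\theta_0}E_{\bv'}$ is within distance $3\ell$ of $\pi_{\theta_0}E_{\bv}$. Then
\[
\sum_{\bv\in\Gamma}q_{\bv}\log\bar w_{\bv}\le\int\log\pi_{\theta_0}\mu([x-5\ell,x+5\ell])\,d\pi_{\theta_0}\mu(x).
\]
By (F2) the dimension of $\pi_{\theta_0}\mu$ exceeds $\alpha$. So Fatou's lemma lets us fix $\ell$ such that $\sum q_{\bv}\log\big(\bar w_{\bv}/(c_0\ell)^\alpha\big)<0$. Differentiating at $\eta=0$ shows that, for all small $\eta>0$,
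\begin{equation}\label{eq:onestep}
\sum_{\bv\in\Gamma}q_{\bv}\big(\bar w_{\bv}/(c_0\ell)^\alpha\big)^\eta\le1.
\end{equation}
All unit vectors $\theta$ in some neighbourhood of $\theta_0$ satisfy $|\theta-\theta_0|\le\ell$ and $|T_{\bv}^*\theta|\ge c_0\ell$ for $\bv\in\Gamma$. Cover the circle by finitely many of these neighbourhoods, and let $\ell_*$ be the smallest of the corresponding numbers $\ell$.

Fix $\rho$. If $\sigma_1(T)\le\rho/\ell_*$, then \eqref{eq:step1} holds with $C_1=\pi\ell_*^{-\alpha\eta}$. Otherwise take $\theta$ as in \eqref{eq:top}, and take $\theta_0,\ell,\Gamma$ from a neighbourhood in the cover containing $\theta$. If $x,x'\in E$ and $|Tx-Tx'|\le2\rho$, then $|\langle\theta,x-x'\rangle|\le2\ell$, and so $|\langle\theta_0,x-x'\rangle|\le3\ell$. Thus $w_{\bv}\le\bar w_{\bv}$. Also $\sigma_1(TT_{\bv})\ge c_0\ell\,\sigma_1(T)$. By \eqref{eq:recursion} and \eqref{eq:onestep}, the bound \eqref{eq:step1} for all the matrices $TT_{\bv}$ implies it for $T$, with the same constant. Since $\sigma_1(TT_{\bv})\le\sigma_+\sigma_1(T)$, induction completes the step.

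\emph{Step 2.} We show that for all sufficiently small $\eta$ there is $C_2$ with
\begin{equation}\label{eq:step2}
Q(T,\rho)\le C_2\big(\rho^{\alpha+\beta}/\Phi(T)\big)^\eta\quad\text{for all }T,\rho.
\end{equation}
Take $\Gamma=(\cA^M)^k$, and put $Y_{\bv}(\theta)=q_{\bv}|T_{\bv}^*\theta|^{\beta-\alpha}|\det T_{\bv}|^{-\beta}$. By (F1),
\[
\frac1k\sum_{\bv\in\Gamma}q_{\bv}\log Y_{\bv}(\theta)\longrightarrow-h+\alpha\chi_1+\beta\chi_2<0
\]
uniformly in $\theta$. Fix $k$ such that the sum is at most $-1$ for all $\theta$. The logarithms are bounded, so for all small $\eta>0$ we have $\sum q_{\bv}Y_{\bv}(\theta)^\eta\le1$ for every $\theta$.

If $2\rho\ge g_{kM}\sigma_2(T)$, then \eqref{eq:step2} follows from \eqref{eq:step1}, with $C_2=C_1(2/g_{kM})^{\beta\eta}$. Otherwise $w_{\bv}=q_{\bv}$. With $\theta$ as in \eqref{eq:top} we have $q_{\bv}/\Phi(TT_{\bv})\le Y_{\bv}(\theta)/\Phi(T)$. So, by \eqref{eq:recursion}, the bound \eqref{eq:step2} for all the $TT_{\bv}$ implies it for $T$. We conclude by induction as before.

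\emph{Step 3.} Let $T=T_{\bj}$. Since $B(x,\rho/2)\subset B(x',\rho)$ whenever $|x-x'|<\rho/2$, Fubini's theorem gives
\[
\int T\mu(B(x,\rho/2))^\eta\,dT\mu(x)\le\tfrac4\pi Q(T,\rho).
\]
Let $G$ be the set of $x\in E$ such that $T\mu(B(Tx,2^{-n}))\le K2^{-na}/\Phi(T)$ for all $n\ge0$. By \eqref{eq:step2} and Markov's inequality,
\[
\mu(E\setminus G)\le CK^{-\eta}\sum_{n\ge0}2^{-n(\alpha+\beta-a)\eta}.
\]
This is at most $\frac12$ for a large $K$ that does not depend on $\bj$. Let $\xi_{\bj}$ be the image under $f_{\bj}$ of the normalized restriction of $\mu$ to $G$. A disc of radius $\rho\le\frac12$ meeting $f_{\bj}(G)$ lies in a disc centred in $f_{\bj}(G)$ with radius $2^{-n}\le4\rho$, which gives the required bound. For $\rho>\frac12$ the bound is trivial.
\end{proof}

If $0<b<d_0$, Lemma \ref{lem:approx} provides $\mu$ with $\dimL\mu>b$. So Lemma \ref{lem:cyl} and the mass distribution principle prove \eqref{eq:cylcontent}. Note also that $\xi_{\bv}\in\cM(\mu)$ when $\bv$ is a block word.

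\subsection{Measures on open sets}

Frostman's lemma places a measure of small energy on a target. That measure may be singular to $\mu$, and may give no mass to the points that go on to hit later targets. The next lemma corrects this.

\begin{lemma}\label{lem:open}
Let $\mu$ be a self-affine measure, let $0<t<\dimL\mu$, and let $t<b\le2$. There is $C$ such that every nonempty relatively open set $B\subset E$ contains the support of a measure $\lambda\in\cM(\mu)$ with
\[
I_t(\lambda)\le C/\cH^b_\infty(B).
\]
\end{lemma}

\begin{proof}
Decreasing $b$ strengthens the claim. So we assume that $b<\dimL\mu$, and that $b<1$ if $t<1$. In particular $b\ne1$. Choose $a<b$ such that $a':=b-L(b-a)>t$, and note that $a'\le a$.

The content of $B$ is positive by \eqref{eq:cylcontent}. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there is a probability measure $\lambda_0$ with compact support in $B$ such that $\lambda_0(D)\le A\rho^b$ for all discs $D$ of radius $\rho$, where $A=C/\cH^b_\infty(B)$. Let $0<\delta<1$ be smaller than the distance from this support to $E\setminus B$. Let $\Gamma$ consist of the block words with $\sigma_1(T_{\bv})\le\delta<\sigma_1(T_{\bv^-})$. For these words $\diam E_{\bv}\le\delta$ and $\sigma_1(T_{\bv})\ge\sigma_-^M\delta$. With the measures of Lemma \ref{lem:cyl}, put
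\[
\lambda=\sum_{\bv\in\Gamma}\lambda_0(E_{\bv})\,\xi_{\bv}.
\]
Then $\lambda\in\cM(\mu)$, and its support lies in $B$. It suffices to prove that $\lambda(D)\le CA\rho^{a'}$ for every disc $D$ of radius $\rho\le1$.

Let $X$ be the union of the cylinders $E_{\bv}$, $\bv\in\Gamma$, that meet $D$. It lies in a disc of radius $\rho+\delta$, and
\[
\lambda(D)\le\lambda_0(X)\max_{\bv}\xi_{\bv}(D),
\]
where the maximum is over the same words. If $\rho\ge\delta$, then $\lambda(D)\le CA\rho^b$. If $\rho<\delta$ and $b<1$, then $\lambda(D)\le CA\delta^b\cdot\rho^a\delta^{-b}$. It remains to treat $\rho<\delta$ and $b>1$.

Suppose that $X$ is a single cylinder $E_{\bv}$. Covering it by discs of radius $\sigma_2(T_{\bv})$ gives $\lambda_0(X)\le CA\phi^b(T_{\bv})$, and hence $\lambda(D)\le CA\rho^a$.

Suppose that $X$ consists of at least two cylinders, and let $\bi$ be the longest common prefix of their words. Then $D$ meets two of the sets $E_{\bi j}$, $j\in\cA$, so $g_1\sigma_2(T_{\bi})\le2\rho$. As $X\subset E_{\bi}$, the set $X$ lies in a strip of width $C\rho$, as well as in a disc of radius $2\delta$. Hence
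\[
\lambda_0(X)\le CA(\delta/\rho)\rho^b.
\]
Each of the words $\bv$ concerned has $\sigma_2(T_{\bv})\le\sigma_2(T_{\bi})\le C\rho$. So $E_{\bv}\cap D$ is covered by $C\rho/\sigma_2(T_{\bv})$ discs of radius $\sigma_2(T_{\bv})$, and Lemma \ref{lem:cyl} gives
\[
\xi_{\bv}(D)\le C\frac{\rho}{\sigma_1(T_{\bv})}\sigma_2(T_{\bv})^{a-b}
\le C\frac\rho\delta\,\delta^{-L(b-a)}\le C\frac\rho\delta\,\rho^{-L(b-a)}.
\]
The product of the last two displays is at most $CA\rho^{a'}$.
\end{proof}

\subsection{Contraction of energy}\label{sec:drift}

The following inequality takes the place of averaging over the translations. It holds for every vector $z$, so it can be applied to differences of points in an arbitrary target.

\begin{lemma}\label{lem:drift}
Assume {\rm(C1)--(C4)}. Let $0<t<d_0$ and $0<\epsilon<\calP(t)$. There are $M$ and a strictly positive probability vector $q$ on $\cA^M$ such that, with $\kappa=e^{-M(\calP(t)-\epsilon)}<1$,
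\begin{equation}\label{eq:drift}
\sum_{\bi\in\cA^M}q_{\bi}^2\,|T_{\bi}z|^{-t}\le\kappa|z|^{-t}\quad\text{for all }z\ne0.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:approx} there is a strictly positive probability vector $p$ on some $\cA^N$ with $h-\psi(t)\ge N(\calP(t)-\epsilon/2)>0$. In this proof $h$, $\chi_j$, $\psi$ and $\nu$ refer to $p$. Put $t_1=\min\{t,1\}$. Condition (C3) gives $\sigma_2(T_{\bi})\ge\sigma_1(T_{\bi})^2$ for all words, so $\chi_2\le2\chi_1$. Hence
\begin{equation}\label{eq:bunch}
h\ge\psi(t)\ge t_1\chi_1\ge t_1(\chi_2-\chi_1).
\end{equation}
By (F3), $\nu$ has exact dimension at least $t_1$. Given $0<\delta<t_1$, there is therefore a compact set $K$ with $\nu(K)>\frac34$ such that $\nu(K\cap J)\le C|J|^{t_1-\delta}$ for all arcs $J$.

We represent lines by unit vectors. Choose $\theta$ with law $\nu$ and, independently, $\bv\in(\cA^N)^k$ with law $(p_{\bv})$. By stationarity, $\theta'=T_{\bv}^*\theta/|T_{\bv}^*\theta|$ also has law $\nu$. Let $G$ be the event that
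\[
\theta'\in K,\quad|T_{\bv}^*\theta|\ge e^{-k(\chi_1+\delta)},\quad
\sigma_2(T_{\bv})\ge e^{-k(\chi_2+\delta)},\quad p_{\bv}\le e^{-k(h-\delta)}.
\]
By (F1) and the law of large numbers, $G$ has probability at least $\frac12$ for large $k$. Let $M=kN$, and let $q$ be the law of $\bv$ conditioned on $G$. Then $q_{\bv}\le2e^{-k(h-\delta)}$ for all $\bv$.

Let $|z|=1$ and $\gamma=e^{-k(\chi_2-\chi_1)}$. We have both $|T_{\bv}z|\ge|T_{\bv}^*\theta|\,|\langle\theta',z\rangle|$ and $|T_{\bv}z|\ge\sigma_2(T_{\bv})$. So on $G$,
\[
|T_{\bv}z|\ge e^{-k(\chi_1+\delta)}\max\{|\langle\theta',z\rangle|,\gamma\}.
\]
The set of lines with $|\langle\theta',z\rangle|\le r$ is an arc of length at most $\pi r$. Summing over dyadic $r$ between $\gamma$ and $1$, and using $t_1-\delta-t<0$, we obtain
\begin{align*}
\sum_{\bv}q_{\bv}|T_{\bv}z|^{-t}
&\le2e^{kt(\chi_1+\delta)}\int_K\max\{|\langle\theta',z\rangle|,\gamma\}^{-t}\,d\nu(\theta')\\
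&\le Ce^{kt(\chi_1+\delta)}\gamma^{t_1-\delta-t},
\end{align*}
where $C$ does not depend on $k$ or $z$. Since $t\chi_1+(t-t_1)(\chi_2-\chi_1)=\psi(t)$, this yields
\[
\sum_{\bv}q_{\bv}^2|T_{\bv}z|^{-t}\le C\exp\Big(-k\big(h-\psi(t)-\delta(1+t+\chi_2-\chi_1)\big)\Big).
\]
For small $\delta$ and then large $k$, the right-hand side is strictly less than $\kappa$. The maximum of the left-hand side over $|z|=1$ is continuous in $q$, so we may perturb $q$ to make it strictly positive.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $q$ be as in Lemma \ref{lem:drift}, let $\mu$ be its self-affine measure, and put $\Lambda\lambda=\sum_{\bi\in\cA^M}q_{\bi}f_{\bi}\lambda$. For every probability measure $\lambda$ on $E$ and every $k$,
\[
I_t(\Lambda^k\lambda)\le\kappa^kI_t(\lambda)+\frac{g_M^{-t}}{1-\kappa}.
\]
Moreover, $I_t(\mu)<\infty$ and $\dimL\mu>t$.
\end{lemma}

\begin{proof}
Expand $I_t(\Lambda\lambda)$ as a sum over pairs of words. By \eqref{eq:drift} the diagonal terms contribute at most $\kappa I_t(\lambda)$, and the others contribute at most $g_M^{-t}$. Iterating gives the first claim.

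Iterating \eqref{eq:drift} gives $\sum_{\bv\in(\cA^M)^k}q_{\bv}^2|T_{\bv}z|^{-t}\le\kappa^k|z|^{-t}$. The measure $\mu$ has no atoms, so we may split $I_t(\mu)$ according to the longest common block word $\bv$ of the two points:
\[
I_t(\mu)=\sum_{k\ge0}\ \sum_{\bi\ne\bj\in\cA^M}q_{\bi}q_{\bj}\iint\sum_{\bv\in(\cA^M)^k}q_{\bv}^2\,|T_{\bv}(f_{\bi}x-f_{\bj}x')|^{-t}\,d\mu(x)\,d\mu(x').
\]
This is at most $g_M^{-t}/(1-\kappa)$. By continuity, \eqref{eq:drift} also holds for an exponent slightly larger than $t$, with some constant less than $1$. So $\mu$ has finite energy at that exponent, and $\dimL\mu>t$ by (F2).
\end{proof}

\subsection{Lower bound}

Fix a self-affine measure $\mu$ and $s>0$. Let $\cM_s$ be the set of $\lambda\in\cM(\mu)$ with $I_t(\lambda)<\infty$ for some $t>s$. Call $\cB$ \emph{admissible} if the following holds for every $\lambda\in\cM_s$, every relatively open set $V$ containing the support of $\lambda$, and every $\epsilon>0$: there are arbitrarily large $n$ for which some $\lambda'\in\cM_s$ has its support in $V\cap F^{-n}(B_n)$ and satisfies $I_s(\lambda')<I_s(\lambda)+\epsilon$.

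\begin{lemma}\label{lem:nested}
If $\cM_s\ne\emptyset$ and $\cB^1,\cB^2,\dots$ are admissible, then $\dimH\bigcap_kR(\cB^k)\ge s$.
\end{lemma}

\begin{proof}
Let $(k_j)$ list every index infinitely often. Start with any $\lambda_1\in\cM_s$ and $V_1=E$. Given $\lambda_j$ and an open and closed set $V_j$ containing its support, admissibility provides $n_j\ge j$ and $\lambda_{j+1}\in\cM_s$ with $I_s(\lambda_{j+1})<I_s(\lambda_j)+2^{-j}$ and with support in the open set $V_j\cap F^{-n_j}(B^{k_j}_{n_j})$. Let $V_{j+1}$ be a finite union of cylinders that contains this support and is contained in that open set.

Any weak limit point of $(\lambda_j)$ is a probability measure on $\bigcap_jV_j\subset\bigcap_kR(\cB^k)$. By lower semicontinuity its $s$-energy is at most $I_s(\lambda_1)+1$. The lemma follows from the energy criterion for Hausdorff dimension \cite[Chapter 8]{Mat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
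The upper bound is Lemma \ref{lem:upper}. For the lower bound fix
\[
0<s<t<b<\inf_ks_0(\cB^k),\qquad\epsilon=\tfrac12\big(\calP(t)-\calP(b)\big).
\]
Since $b<d_0$, we have $0<\epsilon<\calP(t)$. Take $M$, $\kappa$, $\mu$ and $\Lambda$ from Lemmas \ref{lem:drift} and \ref{lem:energy}. Then $\mu\in\cM_s$. By Lemma \ref{lem:nested}, it suffices to show that every sequence $\cB$ with $s_0(\cB)>b$ is admissible.

We have $Z(b)\ge-\calP(b)$. So there are infinitely many $n$ with
\[
\cH^b_\infty(B_n)\ge e^{-n(\calP(b)+\epsilon)}=e^{-n(\calP(t)-\epsilon)},
\]
and we consider only these. Write $n=kM+j$ with $0\le j<M$. The open set $F^{-j}(B_n)$ contains $f_1^j(B_n)$, so its $b$-dimensional content is at least $c\kappa^k$. By Lemma \ref{lem:open} it contains the support of a measure $\zeta_n\in\cM(\mu)$ with $I_t(\zeta_n)\le C\kappa^{-k}$.

Put $\mu_n=\Lambda^k\zeta_n$. Its support lies in $F^{-n}(B_n)$. If $\zeta_n$ has density $u_n$ with respect to $\mu$, then $\mu_n$ has density $u_n\circ F^{kM}$, so $\mu_n\in\cM(\mu)$. Lemma \ref{lem:energy} gives $\sup_nI_t(\mu_n)<\infty$. Finally, $\mu_n$ and $\mu$ give the same mass to every cylinder of level $kM$, so $\mu_n\to\mu$ weakly.

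Now let $\lambda=u\mu\in\cM_s$ have its support in an open set $V$. Replace $u$ by its conditional expectation on the cylinders of a high level. As $I_s(\mu)<\infty$, the martingale and dominated convergence theorems show that this changes $I_s(\lambda)$ by an arbitrarily small amount. So we may assume that $u$ is continuous and has its support in $V$. For large $n$ the measures
\[
\lambda_n=\frac{u\mu_n}{\int u\,d\mu_n}
\]
belong to $\cM_s$ and have their supports in $V\cap F^{-n}(B_n)$. They converge weakly to $\lambda$ and have bounded $t$-energies. By \eqref{eq:energycont}, $I_s(\lambda_n)\to I_s(\lambda)$. Hence $\cB$ is admissible.
\end{proof}

\section{Some further observations}\label{sec:further}

When $\dimH E\le1$, typical cylinders of a given level are already nearly separated at the scale of their diameters. For balls, this can be used in place of Lemma \ref{lem:drift}.

\begin{theorem}\label{thm:small}
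Assume only {\rm(C1)} and {\rm(C2)}, and suppose that $\dimH E\le1$. Let $B_n=E\cap B(y_n,r_n)$, with arbitrary $y_n\in E$ and $r_n\in(0,1]$. Then $\dimH R(\cB)=s_\tau$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:upper} gives the upper bound. Let $0<s<b<s_\tau$, so that $\tau<\infty$, $b<1$ and $\calP(b)>b\tau$. By Lemma \ref{lem:approx} there is a self-affine measure $\mu$ with $h-b\chi_1>Mb\tau$. Since $\dimL\mu\le d_0\le1$, (F2) shows that $\mu$ has exact dimension $h/\chi_1\in(b,1]$. Lemma \ref{lem:cyl} shows that $\cM_s\ne\emptyset$. By Lemma \ref{lem:nested} it suffices to check that $\cB$ is admissible.

Let $\lambda\in\cM_s$ have its support in an open set $V$. Choose $s<t<a<b$ with $I_t(\lambda)<\infty$, and choose $0<\delta<\chi_1$ with $(M+3)\delta<h-b\chi_1-Mb\tau$. We consider the infinitely many $n$ with $r_n\ge e^{-n(\tau+\delta)}$, and write $n=kM+j$ with $0\le j<M$. The set $F^{-j}(B_n)$ contains a cylinder $E_{\bj}$, where $\bj$ is a block word and $\sigma_1(T_{\bj})\ge cr_n$.

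Put $\ell=e^{-k(\chi_1-\delta)}$. Call $\bv\in(\cA^M)^k$ good if
\[
\sigma_1(T_{\bv})\le\ell,\qquad\sigma_1(T_{\bv\bj})\ge e^{-k(\chi_1+\delta)}\sigma_1(T_{\bj}),
\]
and $\mu(B(x,5\ell))\le e^{-k(h-2\delta)}$ for some $x\in E_{\bv}$. Each condition holds with probability tending to $1$. For the first this is the definition of $\chi_1$, and for the third it is exact dimensionality. For the second, $\sigma_1(T_{\bv\bj})\ge|T_{\bv}\theta|\sigma_1(T_{\bj})$ for a unit vector $\theta$ depending on $\bj$. By (F1), the nonnegative variable $\log\sigma_1(T_{\bv})-\log|T_{\bv}\theta|$ has mean $o(k)$ uniformly in $\theta$, so Markov's inequality applies. Thus the union $G_n$ of the good cylinders has $\mu(G_n)\to1$, and hence $\lambda(G_n)\to1$.

With the measures of Lemma \ref{lem:cyl}, put
\[
\lambda_n=\frac1{\lambda(G_n)}\sum_{\bv\text{ good}}\lambda(E_{\bv})\,\xi_{\bv\bj}\in\cM(\mu).
\]
Then $\lambda_n\to\lambda$ weakly, and for large $n$ the support of $\lambda_n$ lies in $V\cap F^{-n}(B_n)$.

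Let $D$ be a disc of radius $\rho\le\ell$. The good cylinders meeting $D$ all lie in $B(x,5\ell)$, for any point $x$ in any one of them. As $\lambda$ has bounded density,
\[
\lambda_n(D)\le Ce^{-k(h-2\delta)}\rho^a\big(e^{-k(\chi_1+\delta)}r_n\big)^{-b}\le C\rho^a,
\]
by the choice of $\delta$. So the pairs at distance less than $\ell$ contribute a bounded amount to $I_t(\lambda_n)$. If two points are at distance at least $\ell$, moving them within their good cylinders at most triples their distance. So these pairs contribute at most $3^t\lambda(G_n)^{-2}I_t(\lambda)$. Hence the energies $I_t(\lambda_n)$ are bounded, and \eqref{eq:energycont} gives $I_s(\lambda_n)\to I_s(\lambda)$.
\end{proof}

When $\dimH E>1$, the dimension of the recurring set can depend on the centre. The following system shows this, and also illustrates how the hypotheses are checked.

\begin{example*}
For $k=1,2,3,4$ let
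\[
A_k=\begin{pmatrix}41&5\\k&40\end{pmatrix},\qquad T_k=\frac{A_k}{100}.
\]
Let $a_1,\dots,a_4$ be the four vectors $(\pm\frac12,\pm\frac12)$, with $a_4=(\frac12,\frac12)$. The maps $f_k$ send $[-1,1]^2$ into four disjoint subsquares, which gives (C1). Since $\|A_k-40I\|<7$, all singular values of the $T_k$ lie between $0.33$ and $0.47$. This gives (C3), and also $\calP(1)>0$, so $\dimH E>1$.

Modulo $5$, a product $A_{k_1}\cdots A_{k_n}$ equals $\left(\begin{smallmatrix}1&0\\k_1&0\end{smallmatrix}\right)$. So proportional products have the same first letter, and by induction come from the same word. This gives (C4). A common eigenvector of the $A_k$ would be an eigenvector of $A_2-A_1$, hence parallel to $(0,1)$, which is not an eigenvector of $A_1$. This gives (C2).

Let $y$ be the fixed point of $f_4$. The matrix $T_4$ has eigenvalues $0.45$ and $0.36$, and the functional $u(x)=x_1+x_2$ satisfies $u\circ T_4=0.45\,u$. We have $u(y)=20/11$, while $u\le0.92$ on $E\setminus f_4(E)$. Therefore the points of $E\setminus f_4^j(E)$ are at distance at least $c\cdot0.45^j$ from $y$. It follows that $E\cap B(y,r)$ lies between two cylinders of the form $f_4^j(E)$, with $0.45^j$ comparable to $r$.

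Take $r_n=e^{-\tau n}$ with $0<\tau<\calP(1)$, so that $s_\tau>1$. By Corollary \ref{cor:cyl}, $\dimH R(y)$ is the solution of
\[
\calP(s)=\tau\Big(1+(s-1)\frac{\log0.36}{\log0.45}\Big).
\]
This lies strictly between $1$ and $s_\tau$. By Corollary \ref{cor:balls}, all centres outside a set of dimension at most $s_\tau$ give the value $s_\tau$.
\end{example*}

\begin{remark*}
Condition (C3) was used only in \eqref{eq:bunch}. Under (C1), (C2) and (C4) alone, the formula $\dimH R(\cB)=s_0(\cB)$ therefore still holds whenever $t=s_0(\cB)$ satisfies
\[
\max_i\Big(\frac{\sigma_1(T_i)}{\sigma_2(T_i)}\Big)^{\min\{t,1\}}\phi^t(T_i)<e^{\calP(t)}.
\]
Indeed, the inequality persists for nearby $t$, and the function being maximized is submultiplicative. So for small $\epsilon$, in the proof of Lemma \ref{lem:drift},
\[
t_1(\chi_2-\chi_1)-\psi(t)\le N(\calP(t)-\epsilon/2)\le h-\psi(t),
\]
which is the conclusion of \eqref{eq:bunch}. In the proof of Theorem \ref{thm:main} we can make $\epsilon$ small by taking $b$ close to $t$. The displayed condition holds for all small $t$, whatever the matrices are.
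\end{remark*}

Three questions remain open here.
\begin{itemize}
\item Does Theorem \ref{thm:main} hold under (C1) and (C2) alone? When $\dimH E>1$ we do not know this even for balls. Taking $z$ in the most contracted direction of $T_{\bi}$ shows that \eqref{eq:drift} forces $q_{\bi}^2\le\kappa\,\sigma_2(T_{\bi})^t$, so very eccentric systems seem to need a different method.
\item Is there an analogue in $\RR^d$? Lemma \ref{lem:open} uses the planar fact that all the cylinders meeting a small disc lie along one strip.
\item For balls, does the Hausdorff measure of the recurring set obey a zero--infinity law at the critical exponent?
\end{itemize}

\end{document}
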